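\documentclass[letterpaper]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\weak}{\rightharpoonup}
\newcommand{\wt}{\widetilde}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cY}{\mathcal{Y}}

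\title[A short proof of the energy balance]{A Short Proof of the Energy Balance
for Inviscid Limits of the Two-Dimensional Navier--Stokes Equations with Additive Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Rohner and Weber showed that a uniform bound on second-order structure functions
forces vanishing viscosity limits of the two-dimensional stochastic Navier--Stokes
equations to be martingale solutions of the Euler equations with an exact energy
balance in mean. We give a short, self-contained proof under weaker hypotheses.
One time-weighted estimate shows that the energy defect of the limit is almost
everywhere constant in time, and Fatou's lemma shows that the constant is zero.
We also include a brief proof of the converse statement.
\end{abstract}

\maketitle

\section{Introduction}

Fix $T>0$ and let $D=\T^2=\R^2/\Z^2$. This note concerns the randomly forced
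incompressible Euler system
\begin{equation}\label{eq:euler}
\begin{split}
du+(u\cdot\nabla)u\,dt&=-\nabla p\,dt+f\,dt+dW,\\
\Div u&=0,\\
u(0)&=\bar u
\end{split}
\end{equation}
for a velocity $u$ and a pressure $p$ on $[0,T]\times D$. The force $f$ is
deterministic and divergence free, and the noise is
\[
W(t)=\sum_{j\ge1}b_je_j\beta_j(t).
\]
Here $\{e_j\}$ is an orthonormal basis of Stokes eigenfunctions, and
$\beta=(\beta_j)_j$ is a sequence of independent standard $(\cG_t)$-Brownian motions
on a complete filtered probability space $(\Omega,\mathcal F,(\cG_t),\P)$.
Throughout,
\begin{equation}\label{eq:trace}
\bar\sigma:=\sum_jb_j^2<\infty,\qquad
\bar\rho:=\sum_jb_j^2\norm{\curl e_j}_{L^2}^2<\infty .
\end{equation}
Smooth solutions obey the energy balance in mean
\begin{equation}\label{eq:balance}
\E\norm{u(t)}_{L^2}^2=\E\norm{\bar u}_{L^2}^2
+2\E\int_0^t\!\!\int_D f\cdot u\,dx\,ds+\bar\sigma t .
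\end{equation}
For weak solutions, the validity of such an identity is the subject of Onsager's
conjecture~\cite{Onsager}. Without forcing, energy is conserved above the H\"older
exponent $1/3$~\cite{Eyink,CET}. Below that exponent conservation can fail, both in
three dimensions~\cite{Isett} and in two~\cite{GR}.

Two-dimensional solutions that arise from vanishing viscosity are much more rigid.
Cheskidov, Lopes Filho, Nussenzveig Lopes and Shvydkoy~\cite{CLLS} proved that they
conserve energy if the initial vorticity is in $L^p$ for some $p>1$. Lanthaler, Mishra
and Par\'es-Pulido~\cite{LMP} then showed that conservation is equivalent to strong
convergence in $L^2([0,T]\times D)$, and Jin, Lanthaler, Lopes Filho and Nussenzveig
Lopes~\cite{JLLL} added a deterministic force. These proofs go through a nonlinear
differential inequality for the enstrophy. De Rosa and Park~\cite{DRP} found a more
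direct approach based on mollification, and De Rosa and Yuzbasioglu~\cite{DRY} gave a
Fourier version for a family of active scalar equations. The latter is the simplest
deterministic proof we know of. It consists of three
estimates~\cite[Section~2.2]{DRY}: a higher-order bound on intervals $(\delta,T)$,
deduced from a pointwise bound on the enstrophy; a splitting of the dissipation on
$(\delta,T)$ into low and high frequencies; and a separate bound, uniform in the
viscosity, for the dissipation on $(0,\delta)$.

The stochastic result is due to Rohner and Weber~\cite[Theorem~3.1]{RW}. They assume a
bound in mean on the structure functions of the Navier--Stokes solutions $u_\nu$, and
conclude that a subsequence converges in law to a martingale solution
of~\eqref{eq:euler} satisfying~\eqref{eq:balance}. Their proof adapts the refined
Poincar\'e inequality and the pointwise enstrophy bound of~\cite{LMP,JLLL}. It then
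takes three successive limits in a stopped pathwise energy identity.

We reprove their theorem from the identity
\begin{equation}\label{eq:idea}
\int_0^T|\cD_\nu(T)-\cD_\nu(t)|\,dt=-2\,\E\int_0^T(t\nu\Delta u_\nu,u_\nu)_{L^2}\,dt,
\qquad
\cD_\nu(t):=2\nu\,\E\int_0^t\norm{\nabla u_\nu}_{L^2}^2\,ds .
\end{equation}
It\^o's formula for $\norm{u_\nu}_{L^2}^2+\nu t\norm{\nabla u_\nu}_{L^2}^2$ bounds
$t\nu\Delta u_\nu$ in $L^2$ on the whole time interval. This factor therefore tends to
zero weakly, and the right-hand side of~\eqref{eq:idea} vanishes in the limit as soon
as $u_\nu$ converges strongly. Hence the limit of $\cD_\nu$, which is the defect
in~\eqref{eq:balance}, is a nonnegative constant almost everywhere. The defect is upper
semicontinuous and vanishes at $t=0$, so the constant is zero.

Thus one estimate replaces the three listed above. We need no pointwise enstrophy bound
and no short-time bound on the dissipation. Since expectations are taken before
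$\nu\to0$, stopping times and stochastic integrals do not enter the inviscid limit.
Tightness is reduced to the Arzel\`a--Ascoli theorem for finitely many Fourier modes.
The proof also gives somewhat more than~\cite{RW}: the initial data need no moment of
order $p>2$, and the structure function condition is weakened to one that is equivalent
to tightness.

The individual tools are not new. The pairing of a weakly and a strongly convergent
factor is a qualitative form of the splitting in~\cite{DRP,DRY}, and it yields none of
the rates or local information obtained there. Weak lower semicontinuity of the energy
at $t=0$ is used in~\cite{JLLL,RW} to prove strong continuity at the initial time.
Time weights are a classical device for parabolic smoothing; for the stochastic
Navier--Stokes equations see~\cite[Section~2.4]{KS}. The limit is constructed by the
usual stochastic compactness method, as in~\cite{FG,RW}.

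Section~\ref{sec:not} fixes the notions of solution and records two elementary
compactness facts. Section~\ref{sec:balance} contains the theorem, its proof and the
converse. Appendix~\ref{sec:app} justifies the use of It\^o's formula at fixed viscosity.

\section{Notation and preliminary results}\label{sec:not}

Let $H$ be the space of divergence free fields in $L^2(D;\R^2)$. We write
$(\cdot,\cdot)$ and $\norm{\cdot}$ for the inner product and norm of $L^2(D)$. Let $P_N$
be the orthogonal projection of $L^2(D;\R^2)$ onto the divergence free trigonometric
polynomials with frequencies $|k|\le N$. On $H$ it is the Fourier truncation, and we set
$Q_N=\mathrm{Id}-P_N$ there. The quantities $\norm v$, $\norm{\nabla v}$ and
$\norm{\Delta v}$ are defined in $[0,\infty]$ for every $v\in H^{-1}(D)$ by Fourier
series, and they are lower semicontinuous on $H^{-1}(D)$. The space $C([0,T];H_w)$ of
weakly continuous paths carries the seminorms $\sup_t|(v(t),\varphi)|$, $\varphi\in H$.
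The viscosity $\nu$ runs through a sequence of positive numbers tending to zero, and
constants $C$ do not depend on it.

A smooth divergence free field $v$ on $\T^2$ satisfies $\norm{\nabla v}=\norm{\curl v}$ and
\begin{equation}\label{eq:cancel}
((v\cdot\nabla)v,v)=0,\qquad ((v\cdot\nabla)v,\Delta v)=0 .
\end{equation}
For the second identity put $\eta=\curl v$. Then $\Delta v=\nabla^\perp\eta$ and
$\curl((v\cdot\nabla)v)=v\cdot\nabla\eta$, so the pairing equals
$-(v\cdot\nabla\eta,\eta)=0$.

We use the notions of solution of~\cite[Definitions~2.3 and~2.6]{RW}.

\begin{definition}[Navier--Stokes solutions]\label{def:NS}
Let $f_\nu\in L^2(0,T;H)$, and let $\bar u_\nu\in L^2(\Omega;H)$ be $\cG_0$-measurable.
A \emph{probabilistically strong solution} of the stochastic Navier--Stokes equations
with these data is a $(\cG_t)$-adapted process $u_\nu$ with paths in
$C([0,T];H)\cap L^2(0,T;H^1(D))$ such that $u_\nu(0)=\bar u_\nu$ and, for each
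$t\in[0,T]$ and each smooth divergence free $\varphi$, almost surely
\begin{equation}\label{eq:weak}
(u_\nu(t),\varphi)=(u_\nu(0),\varphi)
+\int_0^t\Big[((u_\nu\cdot\nabla)\varphi,u_\nu)+\nu(u_\nu,\Delta\varphi)
+(f_\nu,\varphi)\Big]ds+(W(t),\varphi).
\end{equation}
\end{definition}

For the existence theory see~\cite[Section~2.4]{KS}. Every such solution satisfies the
classical energy identity
\begin{equation}\label{eq:ito}
\norm{u_\nu(t)}^2+2\nu\int_0^t\norm{\nabla u_\nu}^2ds
=\norm{\bar u_\nu}^2+2\int_0^t(f_\nu,u_\nu)\,ds+\bar\sigma t+2M_\nu(t),
\qquad M_\nu(t):=\int_0^t(u_\nu,dW).
\end{equation}
It is also the almost sure limit in $C([0,T];H)$, as $m\to\infty$, of the Galerkin
approximations
\begin{equation}\label{eq:galerkin}
dv_m=\big(\nu\Delta v_m-P_m(v_m\cdot\nabla)v_m+P_mf_\nu\big)dt+P_m\,dW,
\qquad v_m(0)=P_m\bar u_\nu .
\end{equation}
Both facts are standard and concern a fixed viscosity. We prove them in
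Lemma~\ref{lem:galerkin} for completeness.

\begin{definition}[Martingale solutions]\label{def:euler}
A \emph{martingale solution} of~\eqref{eq:euler} consists of a probability space
$(\wt\Omega,\wt{\mathcal F},\wt\P)$ with a complete right-continuous filtration
$(\wt\cG_t)$, independent standard $(\wt\cG_t)$-Brownian motions $\wt\beta_j$, and a
progressively measurable $H$-valued process $\wt u$, with the following properties.
\begin{enumerate}
\item[(a)] The paths of $\wt u$ lie in $C([0,T];H^{-1}(D))\cap L^\infty(0,T;H)$, and
$\wt u(0)$ has the law of $\bar u$.
\item[(b)] Identity~\eqref{eq:weak} holds with $\nu=0$ and with $\wt u$, $f$,
$\wt W=\sum_jb_je_j\wt\beta_j$ in place of $u_\nu$, $f_\nu$, $W$.
\item[(c)] For $t_1=0$ and for almost every $t_1\in(0,T)$, and for all $t_2\in(t_1,T]$,
\[
\wt\E\norm{\wt u(t_2)}^2\le\wt\E\norm{\wt u(t_1)}^2
+2\wt\E\int_{t_1}^{t_2}(f,\wt u)\,ds+\bar\sigma(t_2-t_1).
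\]
\end{enumerate}
\end{definition}

\begin{definition}[Structure functions]\label{def:S}
For $r>0$, $v\in H$ and $u\in L^2(0,T;H)$, set
\[
S_2(v;r)^2=\frac1{\pi r^2}\int_{|h|<r}\norm{v(\cdot+h)-v}^2\,dh,
\qquad S_2^T(u;r)^2=\int_0^TS_2(u(t);r)^2\,dt .
\]
\end{definition}

\begin{remark}
The factor $1/(\pi r^2)$ is not printed in~\cite[Definition~2.8]{RW}, but it is used in
the proofs there, and the theorem requires it. Without it, every sequence bounded in
$L^2(\Omega\times(0,T);H)$ would satisfy~\eqref{eq:RW} below with $\phi(r)=r$. This
includes the noncompact shear flows $u_\nu=(t\sin 2\pi nx_2,0)$, $\nu=n^{-3}$, which
have zero noise, zero initial data and forces $f_\nu\weak0$.
\end{remark}

Structure functions enter only through the following bound on high frequencies.

\begin{lemma}\label{lem:tail}
For each $r>0$ there is $N(r)$ such that $\norm{Q_Nv}\le2S_2(v;r)$ for all $v\in H$ and
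$N\ge N(r)$.
\end{lemma}

\begin{proof}
Let $v_r(x)$ be the average of $v(x+h)$ over $|h|<r$. Jensen's inequality gives
$\norm{v-v_r}\le S_2(v;r)$. The map $v\mapsto v_r$ is a Fourier multiplier whose symbol
tends to zero at infinity, by the Riemann--Lebesgue lemma. Choose $N(r)$ so that the
symbol has modulus at most $1/2$ for $|k|>N(r)$. Then $\norm{Q_Nv}\le2\norm{v-v_r}$ by
Parseval's identity.
\end{proof}

We also need a form of the classical tightness criterion by finite-dimensional
approximation, cf.~\cite{deAcosta}. A sequence of random variables is called tight if
the sequence of their laws is.

\begin{proposition}\label{prop:tight}
Let $\xi_n$ be random variables in a separable Banach space $Y$. Suppose that for every
$\varepsilon>0$ there is a tight sequence $\xi_n'$ with
$\limsup_n\E\norm{\xi_n-\xi_n'}_Y<\varepsilon$. Then $\xi_n$ is tight.
\end{proposition}

\begin{proof}
Finite families are tight. After replacing finitely many $\xi_n'$ by $\xi_n$, we may
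therefore assume $\E\norm{\xi_n-\xi_n'}_Y\le\varepsilon$ for all $n$. Fix $\delta>0$.
For $j\ge1$, the choice $\varepsilon=4^{-j}\delta$ and Markov's inequality give a compact
set $K_j$ with $\P[\operatorname{dist}(\xi_n,K_j)>2^{-j}]\le2^{1-j}\delta$ for all $n$.
The set $\bigcap_j\{y:\operatorname{dist}(y,K_j)\le2^{-j}\}$ is closed and totally
bounded, and it contains each $\xi_n$ with probability at least $1-2\delta$.
\end{proof}

We use the theorems of Prokhorov and Skorokhod~\cite{Billingsley} in the following form.
A tight sequence of random variables in a Polish space has a subsequence whose laws are
those of an almost surely convergent sequence on some probability space.

\section{Energy balance}\label{sec:balance}

\subsection{A sufficient condition}

The hypotheses of~\cite[Theorem~3.1]{RW} include a uniform bound on
$\E\norm{\bar u_\nu}^p$ for some $p>2$, and the condition
\begin{equation}\label{eq:RW}
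\sup_\nu\,\E\sup_{0<r\le r_0}\frac{S_2^T(u_\nu;r)^2}{\phi(r)^2}<\infty
\end{equation}
for a modulus of continuity $\phi$. Condition~\eqref{eq:RW} gives
$\E S_2^T(u_\nu;r)^2\le C\phi(r)^2$ for $r\le r_0$, so the following statement contains
that theorem.

\begin{theorem}\label{thm:main}
Let $u_\nu$ be solutions as in Definition~\ref{def:NS}, with $\bar u_\nu\to\bar u$ in
$L^2(\Omega;H)$ and $f_\nu\weak f$ in $L^2(0,T;H)$. Suppose that
\begin{equation}\label{eq:S}
\lim_{r\to0}\,\limsup_{\nu\to0}\,\E S_2^T(u_\nu;r)^2=0 .
\end{equation}
Then the laws of $u_\nu$ are tight on $L^2(0,T;H)$. Along a subsequence, there are random
variables $\wt u_\nu$ on a common probability space, with the same laws as $u_\nu$, that
converge almost surely in $L^2(0,T;H)\cap C([0,T];H_w)$ to a martingale solution $\wt u$
of~\eqref{eq:euler}. In particular, the laws converge weakly on $L^2(0,T;H)$ along this
subsequence. For almost every $t\in[0,T]$,
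\begin{equation}\label{eq:main}
\wt\E\norm{\wt u(t)}^2=\wt\E\norm{\wt u(0)}^2+2\wt\E\int_0^t(f,\wt u)\,ds+\bar\sigma t .
\end{equation}
\end{theorem}

The proof uses two a priori bounds. The first is the time-weighted estimate.

\begin{lemma}\label{lem:weighted}
Every solution as in Definition~\ref{def:NS} satisfies, for all $t\in[0,T]$,
\[
\E\norm{u_\nu(t)}^2+\E\int_0^ts\,\norm{\nu\Delta u_\nu(s)}^2\,ds
\le e^T\big(\E\norm{\bar u_\nu}^2+\kappa_\nu\big),
\]
where $\kappa_\nu=(1+T)\norm{f_\nu}_{L^2(0,T;H)}^2+T\bar\sigma+\nu T^2\bar\rho$.
\end{lemma}

\begin{proof}
Let $v=v_m$ solve~\eqref{eq:galerkin}, and put
$\Phi(t)=\norm{v(t)}^2+\nu t\norm{\nabla v(t)}^2$. We apply the finite-dimensional It\^o
formula. The nonlinear term drops out by~\eqref{eq:cancel}, and the It\^o correction is
at most $\bar\sigma+\nu t\bar\rho$. Hence the drift of $\Phi$ is at most
\[
-\nu\norm{\nabla v}^2-2t\norm{\nu\Delta v}^2+2(f_\nu,v-t\nu\Delta v)
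+\bar\sigma+\nu t\bar\rho
\ \le\ \Phi-t\norm{\nu\Delta v}^2+(1+T)\norm{f_\nu}^2+\bar\sigma+\nu T\bar\rho,
\]
by Young's inequality. Integrating $d(e^{-t}\Phi)$ gives
\[
e^{-t}\Phi(t)+\int_0^te^{-s}s\,\norm{\nu\Delta v}^2\,ds
\le\norm{\bar u_\nu}^2+\kappa_\nu+L(t),
\]
where $L$ is a continuous local martingale with $L(0)=0$. The right-hand side is a
nonnegative local martingale with integrable initial value. Its expectation is therefore
at most $\E\norm{\bar u_\nu}^2+\kappa_\nu$. This proves the bound for $v_m$. It passes to
$u_\nu$ by lower semicontinuity and Fatou's lemma.
\end{proof}

Since $\langle M_\nu\rangle_T\le\bar\sigma\int_0^T\norm{u_\nu}^2dt$, the lemma shows that
$M_\nu$ is a square integrable martingale. Taking expectations in~\eqref{eq:ito}, with
$\cD_\nu$ as in~\eqref{eq:idea}, we obtain
\begin{equation}\label{eq:mean}
\E\norm{u_\nu(t)}^2+\cD_\nu(t)
=\E\norm{\bar u_\nu}^2+2\E\int_0^t(f_\nu,u_\nu)\,ds+\bar\sigma t .
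\end{equation}
The second bound lets us exchange limits and expectations.

\begin{lemma}\label{lem:ui}
Let $X_\nu=\sup_{t\le T}\norm{u_\nu(t)}$. If $\bar u_\nu$ converges in $L^2(\Omega;H)$
and $f_\nu$ is bounded in $L^1(0,T;H)$, then the random variables $X_\nu^2$ are uniformly
integrable.
\end{lemma}

\begin{proof}
Put $M_\nu^*=\sup_{t\le T}|M_\nu(t)|$. The forcing term in~\eqref{eq:ito} is at most
$CX_\nu\le\frac12X_\nu^2+C$, so
\begin{equation}\label{eq:X}
X_\nu^2\le2\norm{\bar u_\nu}^2+C+4M_\nu^* .
\end{equation}
In particular, $\E X_\nu^2$ is finite. Doob's inequality gives
$\E(M_\nu^*)^2\le4\bar\sigma T\,\E X_\nu^2$. Hence $\E X_\nu^2\le C+C(\E X_\nu^2)^{1/2}$,
so $\E X_\nu^2$ and $\E(M_\nu^*)^2$ are bounded in $\nu$. On the right of~\eqref{eq:X},
the first term converges in $L^1(\Omega)$ and the remainder is bounded in $L^2(\Omega)$.
Both are therefore uniformly integrable.
\end{proof}

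\begin{proof}[Proof of Theorem~\ref{thm:main}]
The forces converge weakly, so they are bounded in $L^2(0,T;H)$. Both lemmas thus apply
uniformly in $\nu$.

\smallskip
\emph{Step 1: Tightness.}
We work in the separable Banach space $\cY=L^2(0,T;H)\cap C([0,T];H^{-1}(D))$.
For fixed $\varphi$, the integrand in~\eqref{eq:weak} has $L^2(0,T)$ norm at most
$C_\varphi(1+X_\nu^2)$. Hence the $C^{1/2}([0,T])$ norm of $(u_\nu-W,\varphi)$ has bounded
expectation. By Markov's inequality and the Arzel\`a--Ascoli theorem, these processes are
tight in $C([0,T])$. Since $W$ does not depend on $\nu$, so are the processes
$(u_\nu,\varphi)$. Thus, for each $N$, the sequence $P_Nu_\nu$ is tight in $C([0,T];H)$,
and hence in $\cY$. For $N\ge N(r)$, Lemma~\ref{lem:tail} gives
\[
\E\norm{u_\nu-P_Nu_\nu}_{\cY}\le2\big(\E S_2^T(u_\nu;r)^2\big)^{1/2}+\frac CN\,\E X_\nu .
\]
By~\eqref{eq:S} and Proposition~\ref{prop:tight}, the sequence $u_\nu$ is tight in $\cY$.

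\smallskip
\emph{Step 2: The limit equation.}
Apply the theorems of Prokhorov and Skorokhod to $(u_\nu,X_\nu,W,\beta)$ in the Polish
space $\cY\times\R\times C([0,T];H)\times C([0,T])^{\N}$. Along a subsequence we obtain
copies with
\[
(\wt u_\nu,\wt X_\nu,\wt W_\nu,\wt\beta_\nu)\longrightarrow(\wt u,\wt X,\wt W,\wt\beta)
\qquad\wt\P\text{-almost surely}.
\]
The pair $(\wt W,\wt\beta)$ has the law of $(W,\beta)$, so
$\wt W=\sum_jb_je_j\wt\beta_j$. The variable $\wt u(0)$ has the law of $\bar u$. The
condition $\sup_t\norm{u(t)}\le X$ is closed in $\cY\times\R$, so it holds for the copies
and for their limit. Almost surely, then, the paths $\wt u_\nu$ are bounded in $H$
uniformly in $t$ and $\nu$, and they converge in $C([0,T];H^{-1}(D))$. It follows that
$\wt u$ is weakly continuous in $H$ and that $\wt u_\nu\to\wt u$ in $C([0,T];H_w)$.

For fixed $t$ and $\varphi$, both sides of~\eqref{eq:weak} are continuous functions of
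$(u_\nu,W)\in\cY\times C([0,T];H)$. The identity therefore holds for
$(\wt u_\nu,\wt W_\nu)$, and we may let $\nu\to0$ in it. This proves (a) and (b) in
Definition~\ref{def:euler}.

Let $(\wt\cG_t)$ be the usual augmentation of the filtration generated by
$(\wt u,\wt\beta)$. Then $\wt u=\lim_NP_N\wt u$ is progressively measurable, being a
limit of continuous adapted processes. For $s<t$, the increment
$\wt\beta_\nu(t)-\wt\beta_\nu(s)$ is independent of the values of
$(\wt u_\nu,\wt\beta_\nu)$ on $[0,s]$. Independence survives almost sure limits, so the
same holds for $(\wt u,\wt\beta)$. Consequently $\wt\beta(t)-\wt\beta(s')$ is independent
of $\wt\cG_s$ whenever $s<s'<t$. Letting $s'\downarrow s$ shows that the $\wt\beta_j$ are
$(\wt\cG_t)$-Brownian motions.

\smallskip
\emph{Step 3: The energy balance.}
Let $\cH=L^2(\wt\Omega\times(0,T);H)$, with inner product $\langle\cdot,\cdot\rangle$.
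We have $\norm{\wt u_\nu}_{L^2(0,T;H)}^2\le T\wt X_\nu^2$, so Lemma~\ref{lem:ui} and
Vitali's theorem give
\begin{equation}\label{eq:strong}
\wt u_\nu\to\wt u\quad\text{strongly in }\cH .
\end{equation}
Define the energy defect at every $t\in[0,T]$ by
\[
\cD(t)=\wt\E\norm{\wt u(0)}^2+2\wt\E\int_0^t(f,\wt u)\,ds+\bar\sigma t
-\wt\E\norm{\wt u(t)}^2 .
\]
Identity~\eqref{eq:mean} and Lemma~\ref{lem:weighted} involve only the law of $u_\nu$, so
they hold for $\wt u_\nu$. By~\eqref{eq:strong},
$\wt\E\norm{\wt u_\nu(\cdot)}^2\to\wt\E\norm{\wt u(\cdot)}^2$ in $L^1(0,T)$. Since
$f_\nu\weak f$, the work $\langle\mathbf 1_{(0,t)}f_\nu,\wt u_\nu\rangle$ converges to
$\langle\mathbf 1_{(0,t)}f,\wt u\rangle$ for every $t$, and it is bounded uniformly in
$t$ and $\nu$. Thus~\eqref{eq:mean} yields
\begin{equation}\label{eq:L1}
\cD_\nu\to\cD\quad\text{in }L^1(0,T).
\end{equation}

By Lemma~\ref{lem:weighted}, the sequence $t\nu\Delta\wt u_\nu$ is bounded in $\cH$. It
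tends to zero weakly, because
$\langle t\nu\Delta\wt u_\nu,\psi\rangle=\nu\langle\wt u_\nu,t\Delta\psi\rangle\to0$ for
$\psi$ in the dense subspace $\bigcup_NP_N\cH$. Fubini's theorem, an integration by parts
in $x$ and~\eqref{eq:strong} now give
\[
\int_0^T|\cD_\nu(T)-\cD_\nu(t)|\,dt
=2\nu\,\wt\E\int_0^Tt\,\norm{\nabla\wt u_\nu}^2\,dt
=-2\langle t\nu\Delta\wt u_\nu,\wt u_\nu\rangle\longrightarrow0 .
\]
By~\eqref{eq:L1}, $\cD$ is therefore the limit in $L^1(0,T)$ of the nonnegative constants
$\cD_\nu(T)$. So $\cD=c$ almost everywhere, for a constant $c\ge0$.

Since $\wt u$ has weakly continuous paths, Fatou's lemma shows that
$t\mapsto\wt\E\norm{\wt u(t)}^2$ is lower semicontinuous. Hence $\cD$ is upper
semicontinuous, and so $\cD(t)\ge c$ for every $t\in[0,T]$. But $\cD(0)=0$, so $c=0$.
This proves~\eqref{eq:main}. It also gives $\cD(t_2)\ge0=\cD(t_1)$ for all $t_2$, when
$t_1=0$ and for almost every $t_1$. That is condition (c) of Definition~\ref{def:euler}.
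\end{proof}

\begin{remark}[No anomalous dissipation]
Step~3 shows that $\cD_\nu(T)\to0$ along the chosen subsequence. The argument applies to
any subsequence of the original one, so $\nu\,\E\int_0^T\norm{\nabla u_\nu}^2dt\to0$ along
the whole sequence.
\end{remark}

\begin{remark}[Tightness is enough]\label{rem:tight}
Under the assumptions of Theorem~\ref{thm:main} on the data, condition~\eqref{eq:S} is
equivalent to tightness of $u_\nu$ in $L^2(0,T;H)$. One direction is Step~1. For the
other, the seminorms $S_2^T(\cdot\,;r)$ are bounded by twice the norm of $L^2(0,T;H)$ and
tend to zero pointwise as $r\to0$. They therefore tend to zero uniformly on each compact
set $K$. On the event $\{u_\nu\notin K\}$, use $S_2^T(u_\nu;r)^2\le4TX_\nu^2$ and
Lemma~\ref{lem:ui}.
\end{remark}

\subsection{The converse}

The same tools recover~\cite[Proposition~3.6]{RW}. As there, the point is that
convergence of the energies upgrades weak convergence.

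\begin{proposition}\label{prop:converse}
Let $u_\nu$ be solutions as in Definition~\ref{def:NS}, with $\bar u_\nu\to\bar u$ in
$L^2(\Omega;H)$ and $f_\nu\to f$ in $L^1(0,T;H)$. Suppose that $u_\nu$ converges in law in
$C([0,T];H_w)$ to a process $u$ that satisfies~\eqref{eq:balance} for almost every $t$.
Then the laws of $u_\nu$ are tight on $L^2(0,T;H)$.
\end{proposition}

\begin{proof}
For each $N$, the sequence $P_Nu_\nu$ converges in law to $P_Nu$ in $C([0,T];H)$, and in
particular it is tight. By Lemma~\ref{lem:ui},
\begin{equation}\label{eq:G}
\E\,G(P_Nu_\nu)\to\E\,G(P_Nu)
\end{equation}
for every continuous $G:C([0,T];H)\to\R$ of at most quadratic growth. Taking
$G(v)=\sup_t\norm{v(t)}^2$ and letting $N\to\infty$ shows that
$\E\sup_t\norm{u(t)}^2<\infty$.

Replacing the forces by $P_Nf$ changes $\E\int_0^t(f_\nu,u_\nu)\,ds$ and
$\E\int_0^t(f,u)\,ds$ by at most
\[
C\norm{f_\nu-f}_{L^1(0,T;H)}+C\norm{Q_Nf}_{L^1(0,T;H)} .
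\]
So by~\eqref{eq:G} the first of these expectations converges to the second for every $t$,
and it is uniformly bounded. Comparing~\eqref{eq:mean} with~\eqref{eq:balance} and using
$\cD_\nu\ge0$, we get $\limsup_\nu\E\int_0^T\norm{u_\nu}^2dt\le\E\int_0^T\norm u^2dt$.
Subtracting~\eqref{eq:G} with $G(v)=\int_0^T\norm v^2dt$ leaves
\[
\limsup_{\nu\to0}\E\int_0^T\norm{Q_Nu_\nu}^2\,dt\le\E\int_0^T\norm{Q_Nu}^2\,dt .
\]
The right-hand side tends to zero as $N\to\infty$, and Proposition~\ref{prop:tight}
applies.
\end{proof}

\appendix
\section{Auxiliary results}\label{sec:app}

The following proof is the usual uniqueness estimate for the two-dimensional
Navier--Stokes equations. It uses Ladyzhenskaya's inequality
$\norm w_{L^4}^2\le C\norm w\,\norm{\nabla w}$ for $w\in H^1(D)$ with zero mean.

\begin{lemma}\label{lem:galerkin}
Fix $\nu>0$, and let $u_\nu$ be a solution as in Definition~\ref{def:NS}.
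Then~\eqref{eq:ito} holds almost surely for all $t$. The system~\eqref{eq:galerkin} has an
adapted solution on $[0,T]$, and $v_m\to u_\nu$ in $C([0,T];H)$ almost surely.
\end{lemma}

\begin{proof}
Write $u=u_\nu$, $y=P_mu$ and $R_m=u\otimes u-y\otimes y$. Almost surely, $y\to u$ in
$C([0,T];H)\cap L^2(0,T;H^1(D))$ as $m\to\infty$. By Ladyzhenskaya's inequality this space
embeds in $L^4((0,T)\times D)$, so $R_m\to0$ in $L^2((0,T)\times D)$. By~\eqref{eq:weak},
the process $y$ solves~\eqref{eq:galerkin} with the additional drift $-P_m\Div R_m$. The
finite-dimensional It\^o formula gives
\[
\norm{y(t)}^2+2\nu\int_0^t\norm{\nabla y}^2ds
=\norm{y(0)}^2+2\int_0^t\big[(f_\nu,y)+(R_m,\nabla y)\big]ds
+t\sum_jb_j^2\norm{P_me_j}^2+2\int_0^t(y,dW).
\]
The stochastic integrals converge to $M_\nu$ uniformly in probability, because
$\int_0^T\norm{y-u}^2dt\to0$ almost surely. Letting $m\to\infty$ proves~\eqref{eq:ito}.

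For each sample, \eqref{eq:galerkin} is an ordinary differential equation for $v_m-P_mW$
that is locally Lipschitz in the unknown. It has a unique maximal solution, which is
adapted. On its interval of existence, $w=y-v_m$ is absolutely continuous, because the
noise cancels. Moreover, $w(0)=0$ and $w$ has zero spatial mean. Since
$((v_m\cdot\nabla)w,w)=0$,
\[
\frac12\frac d{dt}\norm w^2+\nu\norm{\nabla w}^2
=(R_m,\nabla w)-((w\cdot\nabla)y,w)
\le\big(\norm{R_m}+C\norm{\nabla u}\,\norm w\big)\norm{\nabla w}.
\]
The inequalities of Young and Gr\"onwall give
\[
\sup_t\norm{w(t)}^2\le\frac1\nu
\exp\Big(\frac C\nu\int_0^T\norm{\nabla u}^2dt\Big)\int_0^T\norm{R_m}^2dt .
\]
Thus $v_m$ stays bounded and exists on all of $[0,T]$. The right-hand side tends to zero
almost surely as $m\to\infty$, so $v_m\to u$ in $C([0,T];H)$.
\end{proof}

\end{document}
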